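# Analytic smoothing for ultraparabolic equations with nonlinear drift, and the sharp radius of analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Xu proved analytic smoothing for ultraparabolic equations with a linear nilpotent drift. We prove it for nonlinear, time-dependent drifts under a uniform controllability condition. For chain drifts, which include all linear drifts satisfying the Kalman condition, we obtain a derivative bound that is optimal simultaneously in time and in the multi-index. The radius of analyticity in the $q$-th layer is at least of order $t^q$, and this order is attained. We also show that the Cao–Xu bracket condition does not suffice for nonlinear drifts: in an autonomous example satisfying it, analytic smoothing holds exactly for $t>2$.

## 1. Introduction

Let $1\le m<n$, write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$, and split other vectors in the same way. On $[0,T]\times\mathbb R^n$ we study

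$$
\partial_tu+F(t,x)\cdot\nabla u=\mathcal A_\nu u+g,\qquad u(0)=u_0, \tag{1.1}
$$

$$
\mathcal A_\nu=\nu\sum_{j,l\le m}a_{jl}(t,x)\partial_j\partial_l+\sqrt\nu\sum_{j\le m}b_j(t,x)\partial_j+c(t,x),\qquad 0<\nu\le1 .
$$

The main case is $\nu=1$. Estimates uniform in $\nu$ will give the sharp short-time behaviour by scaling.

### 1.1 Previous results

Let $\nu=1$, $X=F\cdot\nabla$, $X_{j,0}=\partial_j$ for $j\le m$, and $X_{j,q+1}=[X_{j,q},X]$. Cao and Xu [CX] assume that $F=Qx$ with $Q$ a constant matrix, and that

**(H)** the fields $X_{j,q}$ with $q\le r$ span $\mathbb R^n$, and all $X_{j,r+1}$ vanish.

For uniformly elliptic $a$, and $a,b,c,g$ smooth in $t$ and uniformly analytic in $x$, they prove that for $u_0\in H^s$ and every $\delta>1$,

$$
\|\partial^\alpha u(t)\|_{H^s}\le L^{|\alpha|+1}\,t^{-(2r+\delta)|\alpha|}\,\alpha!. \tag{1.2}
$$

This gives a radius of analyticity of order $t^{2r+\delta}$. To my knowledge it is the best analytic result for (1.1) with variable coefficients. The closest other results are the following.

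* For linear drift and constant coefficients, explicit formulas give entire solutions and the sharp cost $t^{-q-1/2}$ of a derivative in the $q$-th layer [AB, TZ].
* Li, Liu and Wang [LLW] obtain the natural kinetic time weights in analytic and Gevrey estimates for the Boltzmann equation near equilibrium. For second-order diffusion these weights correspond to radii $t^{1/2}$ in velocity and $t^{3/2}$ in position. Their transport term is linear.
* For nonlinear drifts, the results I know concern smoothness and derivatives of fixed order. They include Hörmander's theorem [H], density estimates for chains [DM, P], and the estimates of Alphonse, Bouclet and Léautaud [ABL] for the Fokker–Planck operator with a non-quadratic potential.

### 1.2 Results

We write $\|\cdot\|$ for the $L^2$ norm and the $L^2$ operator norm, $\nabla'=\nabla_{x'}$, and $Ev=(v,0)\in\mathbb R^n$ for $v\in\mathbb R^m$. Dots denote time derivatives, $DF$ is the Jacobian in $x$, and $\Phi(D)$ is the Fourier multiplier with symbol $\Phi$. Let $\Omega_\sigma=\{z\in\mathbb C^n:|\operatorname{Im}z|<\sigma\}$. Our standing assumption is:

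**(A)** $F,a,b,c$ are measurable in $t$ and holomorphic on $\Omega_\sigma$, where $|DF|,|a|,|b|,|c|\le M$. The function $F(\cdot,0)$ is bounded. For real $x$, the vector $F(t,x)$ is real and $\operatorname{Re}\sum a_{jl}(t,x)\eta_l\bar\eta_j\ge M^{-1}|\eta|^2$ for all $\eta\in\mathbb C^m$.

Read literally, the $L^2$ bound on $a$ in [CX] contradicts uniform ellipticity. Whether their bounds on $a$ are read in $L^\infty$ or imposed only on derivatives, their hypotheses imply (A).

Under (A), problem (1.1) is well posed in every $H^s$ (Lemma 2.1). Let $S(t,\tau)$ be the solution operator for $g=0$.

Call $x:[0,T]\to\mathbb R^n$ an *admissible curve* if $x'$ is a bounded Borel function and $x''$ is a Lipschitz solution of $\dot x''=F''(t,x)$. An *adjoint vector* along it is a real solution of $\dot p=-DF(t,x(t))^{\mathsf T}p$. Put $B=D_{x'}F''$. We use either of two conditions, in which $\kappa>0$ and the inequality is required for all admissible curves and adjoint vectors.

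**(G1)** $\displaystyle\int_0^T|p'|^2\,dt\ge\kappa|p(0)|^2$.

**(G2)** $B\in C^1([0,T]\times\mathbb R^n)$, $|(\partial_t+F\cdot\nabla)B|\le M$ there, and
$$\int_0^T\big(|p'|^2+|B(t,x(t))^{\mathsf T}p''|^2\big)\,dt\ge\kappa|p(0)|^2 .$$

Condition (G1) says that the linearizations of the control system $\dot x=F(t,x)+Eh(t)$ have uniformly positive controllability Gramians. By Gronwall's lemma it holds, for instance, whenever $DF$ is uniformly close enough to a constant matrix satisfying the Kalman condition. Condition (G2) asks for a weaker inequality and some regularity of $B$.

Set $\Phi_\nu(\xi)=\min(\nu|\xi|^2,|\xi|)$.

**Theorem 1.** *Assume (A), and (G1) or (G2). There are $\rho,C>0$, depending only on $n,M,\sigma,T,\kappa$, such that for all $\nu\in(0,1]$,*

$$
\big\|e^{\rho\Phi_\nu(D)}\,S(T,0)\,e^{\rho\Phi_\nu(D)}\big\|\le C. \tag{1.3}
$$

*In particular, $S(T,0)$ maps every $H^s$ into functions holomorphic on $\Omega_\rho$, and its kernel is holomorphic on $\Omega_\rho\times\Omega_\rho$.*

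Now let $x=(x^0,\dots,x^r)$ with $x^0=x'$ and $x^q\in\mathbb R^{m_q}$. Call $F=(F^0,\dots,F^r)$ a *chain* if, for each $1\le q\le r$:

1. $F^q$ does not depend on $x^j$ for $j<q-1$;
2. for real $x$, the matrix $B_q=D_{x^{q-1}}F^q$ lies in a fixed compact set $\mathcal K_q$ of matrices of rank $m_q$;
3. either $\mathcal K_q$ is convex, or $B_q\in C^1([0,T]\times\mathbb R^n)$ and $(\partial_t+F\cdot\nabla)B_q$ is bounded there.

The convex alternative is the structure used in [DM]. Put $d_tx=(x^0,tx^1,\dots,t^rx^r)$ and $[\alpha]=\sum_q q|\alpha^q|$.

**Theorem 2.** *Assume (A), let $F$ be a chain, and let $\nu=1$. There is $\rho>0$, and for each $s\in\mathbb R$ a constant $C$, with the following property. If*
$$N_s=\|u_0\|_{H^s}+\int_0^T\|e^{\sigma|D|}g(\tau)\|\,d\tau<\infty,$$
*then for $0<t\le T$,*

$$
\big\|e^{\rho\Phi_t(d_tD)}u(t)\big\|_{H^s}\le CN_s . \tag{1.4}
$$

*Hence $u(t)$ is holomorphic on $\{|d_t^{-1}\operatorname{Im}z|<\rho\}$, and with $k=|\alpha|$,*

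$$
\|\partial^\alpha u(t)\|_{H^s}\le C^{k+1}\,t^{-[\alpha]}\Big(t^{-k/2}\sqrt{k!}+k!\Big)N_s . \tag{1.5}
$$

To compare with [CX], let $F=Qx$, so that $X_{j,q}=Q^qe_j\cdot\nabla$. Let $V_q=\operatorname{span}\{Q^le_j:j\le m,\ l\le q\}$. Assume only the Kalman condition $V_r=\mathbb R^n$, with $r$ minimal. Then $Q$ maps $V_{q-1}$ into $V_q$ and induces a surjection $V_{q-1}/V_{q-2}\to V_q/V_{q-1}$, where $V_{-1}=0$. So $F$ is a chain in orthonormal coordinates adapted to this flag.

Thus, already in the setting of [CX], Theorem 2 replaces the exponent $2r+\delta$ in (1.2) by $r+\frac12$, and the radius $t^{2r+\delta}$ by $t^q$ in the layer $x^q$. It needs neither nilpotency nor time regularity.

Theorem 2 also covers kinetic transport $v\cdot\nabla_x+K(t,x,v)\cdot\nabla_v$ with any force allowed by (A). There the radii are at least of order $1$ in $v$ and $t$ in $x$.

**Theorem 3 (sharpness).**

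**(a)** *Let $F$ satisfy (A). For bounded measurable $h:[0,T]\to\mathbb R^m$, let $S_{\nu,h}$ be the solution operator of $\partial_tu+(F+Eh)\cdot\nabla u=\nu\Delta_{x'}u$. The following are equivalent:*

* *condition (G1);*
* *estimate (1.3) for $S_{\nu,h}$, uniformly in $\nu$ and $h$;*
* *the bound $\|\nabla S_{\nu,h}(T,0)\|\le C\nu^{-1/2}$, uniformly in $\nu$ and $h$.*

**(b)** *The equation*

$$
\partial_tu+x_1\partial_2u+\Big(x_2+\sqrt{1+x_1^2}\Big)\partial_3u=\partial_1^2u \tag{1.6}
$$

*satisfies (A) and (H). For every $u_0\in H^s(\mathbb R^3)$, $u(t)$ is analytic for $t>2$. If $u_0\in C_c^\infty$ and $\int u_0\ne0$, then $u(t)$ is not analytic on $\mathbb R^3$ for any $t\le2$.*

**(c)** *For the equation*

$$
\partial_tu+\sum_{q=1}^r x_{q-1}\partial_{x_q}u=\partial_{x_0}^2u+\frac{u}{1+x_0^2}\qquad\text{on }\mathbb R^{r+1}, \tag{1.7}
$$

*there is $c_0>0$ such that for all $0<t\le1$ and all $\alpha$, with $k=|\alpha|$,*

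$$
\|\partial^\alpha S(t,0)\|\ge c_0^{k+1}\,t^{-[\alpha]}\Big(t^{-k/2}\sqrt{k!}+k!\Big).
$$

*Moreover, for one fixed $u_0\in L^2$, the Taylor series of $u(t)$ at the origin in the variable $x_q$ has radius at most $Ct^q$, for all $q$ and $0<t\le1$.*

Part (a) concerns the uniform estimates. I do not claim that (G1) is necessary for analyticity at a fixed $\nu$.

### 1.3 Method

For a holomorphic solution, the imaginary part of $x'$ can be steered freely at a Gaussian cost. For a nonlinear drift, the right steering depends on the adjoint vector along the path. We therefore add that vector as an independent variable, localize it near the initial frequency, and use it as a feedback.

Several ingredients have precedents. Time-dependent complex shifts are a standard tool for parabolic equations [GK], and complex deformations on Wiener space appear in [MT]. The Gaussian localization is modelled on the FBI transform [Sj]. The Gramian is Bismut's deterministic Malliavin matrix [Bi]. The weak compactness argument in Section 5 follows [DM].

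## 2. Energy estimates

The first lemma is standard.

**Lemma 2.1.** *Let $F,a,b,c$ be measurable in $t$ and smooth in $x$, with $F$ real and $a$ elliptic as in (A). Suppose that $F(\cdot,0)$ is bounded, and that $DF,a,b,c$ are bounded together with all their $x$-derivatives.*

*For $u_0\in\mathscr S$ and $g=0$, (1.1) has a unique solution in $\operatorname{Lip}([0,T];\mathscr S)$. The operators $S(t,\tau)$ are bounded on each $H^s$, uniformly in $\tau\le t$. For $u_0\in H^s$ and $g\in L^1(0,T;H^s)$, Duhamel's formula gives the unique solution in $C([0,T];H^s)$.*

*Proof.* Write the second-order part in divergence form, and let $|u|_k^2=\sum_{|\alpha|+|\beta|\le k}\|x^\beta\partial^\alpha u\|^2$. Since $F$ grows at most linearly, commuting $x^\beta\partial^\alpha$ with the equation produces $R_0+\operatorname{div}_{x'}R_1$ with $\|R_i\|\le C_k|u|_k$. The dissipation absorbs the second term, so $\frac d{dt}|u|_k^2\le C_k|u|_k^2$. The same computation with $\beta=0$ bounds the $H^k$ norm.

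Now add $R^{-1}\Delta$ to $\mathcal A_\nu$ and multiply $F$ by a cutoff $\chi(x/R)$. The resulting problems are uniformly parabolic with bounded coefficients, and the estimates are uniform in $R\ge1$. Letting $R\to\infty$ gives existence.

After time reversal, the transposed equation has the same form. Duality gives uniqueness and the bounds on $H^{-k}$. Interpolation and density give the remaining assertions. ∎

The next lemma localizes the $L^2$ estimate to sets with no boundary regularity.

**Lemma 2.2.** *On $\mathbb R^d=\mathbb R^m\times\mathbb R^{d-m}$, let $V$ be a real vector field, measurable in $t$ and smooth in $x$, with $V(\cdot,0)$ bounded and $|DV|\le L$. Let $\mathcal O\subset[0,T]\times\mathbb R^d$ be relatively open, with time slices $\mathcal O_t$. Assume:*

1. *$\mathcal O$ is invariant under translations in $x'$;*
2. *an integral curve of $V$ that lies in $\mathcal O$ at some time lies in $\mathcal O$ at all earlier times.*

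*Let $w$ be a locally Lipschitz vector-valued function, smooth in $x$, with $w,\nabla'w,\nabla'^2w\in L^\infty_tL^2_x$. Suppose that a.e. in $\mathcal O$,*

$$
\Big|\partial_tw+V\cdot\nabla w-\nu\sum_{j,l\le m}a_{jl}\partial_j\partial_lw\Big|\le\beta\sqrt\nu\,|\nabla'w|+L|w|,
$$

*where $|a|,|\nabla'a|\le L$ and $a$ has ellipticity constant $L^{-1}$ on $\mathcal O$. Then, with $C=C(d,L)$,*

$$
\|w(t)\|_{L^2(\mathcal O_t)}\le e^{C(1+\beta^2)t}\|w(0)\|_{L^2(\mathcal O_0)} .
$$

*Proof.* Let $\Psi_t$ be the flow of $V$. For fixed $x$, put
$$e(t)=|w(t,\Psi_tx)|^2\det D\Psi_t(x),\qquad \iota(t)=\mathbf 1_{\mathcal O}(t,\Psi_tx).$$
The function $e$ is nonnegative and Lipschitz, and $\iota$ is nonincreasing by assumption 2. Hence $\iota(t)e(t)\le\iota(0)e(0)+\int_0^t\iota\,\dot e$.

The map $(t,x)\mapsto(t,\Psi_tx)$ is locally bi-Lipschitz, so the chain rule applies a.e. Integration in $x$ gives

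$$
\|w(t)\|^2_{L^2(\mathcal O_t)}\le\|w(0)\|^2_{L^2(\mathcal O_0)}+\int_0^t\!\!\int_{\mathcal O_\tau}\Big(2\operatorname{Re}\,(\partial_tw+V\cdot\nabla w)\cdot\bar w+(\operatorname{div}V)|w|^2\Big).
$$

By assumption 1 we may integrate by parts in $x'$ without boundary terms. The inner integral is therefore at most

$$
\int_{\mathcal O_\tau}\Big(-\frac{2\nu}L|\nabla'w|^2+C(1+\beta)\sqrt\nu\,|\nabla'w||w|+C|w|^2\Big)\le C(1+\beta^2)\int_{\mathcal O_\tau}|w|^2 .
$$

Gronwall's lemma finishes the proof. ∎

In particular, under (A) we have $\|S(t,\tau)\|\le C$ uniformly in $\nu$.

## 3. Complex deformations

In this section we assume (A) and $g=0$. Constants depend only on $n,M,\sigma,T$ unless stated otherwise.

Choose $\sigma_1\le\sigma/2$ so that $a$ has ellipticity constant $(2M)^{-1}$ on $\Omega_{\sigma_1}$. Fix $\chi\in C_c^\infty(\{|y|<\sigma_1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|y|\le\sigma_1/2$. For a coefficient $f$, put
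$$f^\chi(t,x+iy)=f(t,x+i\chi(y)y).$$
Then $F^\chi$ is globally Lipschitz in $(x,y)$, and $|\operatorname{Im}F^\chi(t,x+iy)|\le M|y|$.

Call an entire function $u_0$ *regular* if $u_0(x+iy)\chi_1(y)\in\mathscr S(\mathbb R^{2n})$ for every $\chi_1\in C_c^\infty$. This holds, for example, if $\hat u_0\in C_c^\infty$.

**Lemma 3.1.** *Let $u_0$ be regular and $\sigma_0=\frac12\sigma_1e^{-MT}$. Then $u$ is the restriction to $y=0$ of a function $\tilde u\in\operatorname{Lip}([0,T];\mathscr S(\mathbb R^{2n}))$ which, on $\Omega_{\sigma_0}$, is holomorphic and solves the complexified equation.*

*Moreover, for all $\tau\le t$ and all $f$ with $e^{\sigma|D|}f\in L^2$,*

$$
\|e^{\sigma_0|D|/2}S(t,\tau)f\|\le C\|e^{\sigma|D|}f\|. \tag{3.1}
$$

*Proof.* Use Lemma 2.1 on $\mathbb R^{2n}$ to solve

$$
\partial_t\tilde u+\operatorname{Re}F^\chi\cdot\nabla_x\tilde u+\operatorname{Im}F^\chi\cdot\nabla_y\tilde u=\mathcal A^\chi_\nu\tilde u,\qquad \tilde u(0)=u_0(x+iy)\chi(y).
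$$

Here $\mathcal A_\nu^\chi$ has coefficients $a^\chi,b^\chi,c^\chi$ and differentiates in $x'$. The restriction of $\tilde u$ to $y=0$ solves (1.1), so it equals $u$.

For $|y|<\sigma_1/2$, the transport field is $F\cdot\partial_z+\bar F\cdot\partial_{\bar z}$. There $w_l=\partial_{\bar z_l}\tilde u$ satisfies the same equation with the additional term $\sum_j\overline{\partial_lF_j}\,w_j$ on the left, and $w_l(0)=0$.

The set $\mathcal O=\{|y|<\frac12\sigma_1e^{-Mt}\}$ satisfies the assumptions of Lemma 2.2, because $|\dot y|\le M|y|$ along the flow. Hence $w=0$ on $\mathcal O$, which proves holomorphy.

Applied to $\tilde u$ itself, Lemma 2.2 gives $\|\tilde u(t)\|_{L^2(\Omega_{\sigma_0})}\le C\|u_0\|_{L^2(\Omega_\sigma)}$. The same holds from any initial time. By Plancherel,
$$\|f\|_{L^2(\Omega_R)}^2=\int|\hat f(\xi)|^2\int_{|y|<R}e^{-2y\cdot\xi}\,dy\,d\xi,$$
and the inner integral lies between $C_R^{-1}e^{R|\xi|}$ and $C_Re^{2R|\xi|}$. Estimate (3.1) follows by density. ∎

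We now steer the imaginary part. Let $h,\psi:[0,T]\times\mathbb R^n\to\mathbb R^m$ be smooth in $x$, with $h$ measurable in $t$ and $\psi\in C^1$. Assume that

$$
|h|,\ |Dh|,\ |\psi|,\ |D\psi|,\ |D^2\psi|,\ |(\partial_t+F\cdot\nabla)\psi|\le M_1,\qquad \psi(0,\cdot)=\psi(T,\cdot)=0. \tag{3.2}
$$

An *$\varepsilon$-path* is a curve $(x(t),y(t))$ on $[0,T]$ such that $x'$ is bounded and Borel, $x''$ and $y$ are Lipschitz, and

$$
\dot x''=\operatorname{Re}F^\chi(t,z)'',\qquad \dot y=\operatorname{Im}F^\chi(t,z)+\varepsilon Eh(t,x),\qquad z=x+iy+i\varepsilon E\psi(t,x). \tag{3.3}
$$

**Lemma 3.2.** *There are $\varepsilon_0,C>0$, depending also on $M_1$, such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $0<\eta\le1$.*

*Every $\varepsilon$-path with $|y(T)|<\eta\varepsilon$ satisfies $|y|+|\operatorname{Im}z|\le C\varepsilon<\sigma_0$ on $[0,T]$. If a measurable set $\mathcal R\subset\mathbb C^n$ contains $x(0)+iy(0)$ for all such paths, then for regular $u_0$,*

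$$
\|u(T)\|\le C(\eta\varepsilon)^{-n/2}e^{C\varepsilon^2/\nu}\|u_0\|_{L^2(\mathcal R)} .
$$

*Proof.* The first assertion follows from $|\dot y|\le M|y|+C\varepsilon$.

Let $\mathcal O$ be the set of points $(t,x(t),y(t))$ on these paths, and let

$$
V=\operatorname{Re}F^\chi(t,z)\cdot\nabla_x+\big(\operatorname{Im}F^\chi(t,z)+\varepsilon Eh\big)\cdot\nabla_y .
$$

The set $\mathcal O$ is invariant under translations in $x'$, since $x'(\cdot)$ can be changed at a single time. It is open, by continuous dependence in (3.3) with $x'(\cdot)$ fixed. It satisfies assumption 2 of Lemma 2.2, since an integral curve of $V$ on $[0,t]$ can be concatenated with a path on $[t,T]$. Also $\mathcal O_T=\Omega_{\eta\varepsilon}$ and $\mathcal O_0\subset\mathcal R$.

Put $w(t,x,y)=\tilde u(t,z)$, with $z$ as in (3.3). On $\mathcal O$ we have $z\in\Omega_{\sigma_0}$ and

$$
(\partial_t+V)z=F(t,z)+i\varepsilon EH,\qquad H=h+\partial_t\psi+D\psi\operatorname{Re}F(t,z).
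$$

By (3.2) and $|F(t,z)-F(t,x)|\le C\varepsilon$, we have $|H|\le C$. Since $\tilde u$ is holomorphic,

$$
(\partial_t+V)w=(\mathcal A_\nu\tilde u)(t,z)+i\varepsilon H\cdot(\partial_{z'}\tilde u)(t,z).
$$

For any holomorphic $f$, the chain rule gives
$$(\partial_{z'}f)(z)=N\nabla'[f(z)],\qquad N=\big(I+i\varepsilon(D_{x'}\psi)^{\mathsf T}\big)^{-1}.$$
Apply this to $\tilde u$ and to its first derivatives. We find that $w$ satisfies the inequality of Lemma 2.2 with $\beta=C(1+\varepsilon/\sqrt\nu)$ and diffusion matrix $N^{\mathsf T}a(t,z)N$. This matrix is uniformly elliptic for small $\varepsilon$. Since $\psi$ vanishes at times $0$ and $T$, Lemma 2.2 yields

$$
\|\tilde u(T)\|_{L^2(\Omega_{\eta\varepsilon})}\le Ce^{C\varepsilon^2/\nu}\|u_0\|_{L^2(\mathcal R)} .
$$

Finally, the mean value inequality on complex balls of radius $R$, integrated over their real centres, gives $\|f\|^2\le CR^{-n}\|f\|^2_{L^2(\Omega_R)}$ for holomorphic $f$. Take $R=\eta\varepsilon$. ∎

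## 4. Proof of Theorem 1

Constants may now depend on $\kappa$ as well.

**Proposition 4.1.** *Under the hypotheses of Theorem 1, there are $c_0,C>0$ such that*

$$
\|S(T,0)f\|\le Ce^{-c_0\Phi_\nu(\lambda)}\|f\|
$$

*whenever $\lambda>0$ and $\hat f$ is supported in $\{\lambda\le|\xi|\le2\lambda\}$.*

*Proof.* We may assume $\hat f\in C_c^\infty$.

Under (G1), put $\phi=0$. Under (G2), choose $\phi\in C^1([0,T];[0,1])$ vanishing at both endpoints, with $\int_0^T(1-\phi)\le\kappa/(2M^2e^{2MT})$. Set
$$\Gamma(t,x)=\operatorname{diag}\big(I_m,\ \phi BB^{\mathsf T}\big).$$
Adjoint vectors satisfy $|p(t)|\le e^{MT}|p(0)|$. So in both cases, along every admissible curve,

$$
\int_0^Tp\cdot\Gamma p\,dt\ge\frac\kappa2|p(0)|^2 . \tag{4.1}
$$

**Step 1: adding the adjoint variable.** For $\delta\in(0,1]$, to be fixed in Step 2, and $p\in\mathbb R^n$, put

$$
\Lambda(p)=\big(\delta^{-1}\sin\delta p_j\big)_{j\le n},\qquad G(t,x,p)=-DF(t,x)^{\mathsf T}\Lambda(p),\qquad \varpi(p)=\prod_j\cosh p_j .
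$$

The map $\Lambda$ is a bounded analytic substitute for $p$, with $|\Lambda(p)|\le|p|$ and $|\Lambda(p)-p|\le\delta^2|p|^3$. Consider on $\mathbb R^{2n}$ the equation

$$
\partial_tU+F\cdot\nabla_xU+G\cdot\nabla_pU=\mathcal A_\nu U-\varpi\operatorname{div}_p(G/\varpi)\,U. \tag{4.2}
$$

It has the form (1.1), with diffusion only in $x'$. It satisfies (A) on the strip of width $\min(\sigma/2,1)$, with a bound depending on $\delta$.

After division by $\varpi$, the two terms containing $G$ combine into $\operatorname{div}_p(GU/\varpi)$. Hence, for Schwartz solutions, $\int U\varpi^{-1}dp$ solves (1.1). By Cauchy–Schwarz,

$$
\int U(0,\cdot,p)\frac{dp}{\varpi(p)}=f\quad\Longrightarrow\quad\|S(T,0)f\|\le C\|U(T)\|_{L^2(\mathbb R^{2n})}. \tag{4.3}
$$

**Step 2: the feedback.** We apply Lemma 3.2 to (4.2), with complex variables $x+iy$ and $p+i\theta$. Take $\eta=\delta^2$ and

$$
\psi=-\phi\,B^{\mathsf T}\Lambda(p)'',\qquad h=-\Lambda(p)'-(D_{x'}F')\psi .
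$$

These satisfy (3.2) for the drift $(F,G)$, with $M_1$ depending on $\delta$. Indeed, under (G1) we have $\psi=0$. Under (G2) we use the bounds on $G$ and on $(\partial_t+F\cdot\nabla)B$. The choice is made so that

$$
DF\,E\psi+Eh=-\Gamma\Lambda(p).
$$

Take an $\varepsilon$-path with $|(y,\theta)(T)|<\delta^2\varepsilon$. By Lemma 3.2, $|y|,|\theta|\le C_1\varepsilon$ on $[0,T]$, where $C_1$ depends on $\delta$. Taylor expansion of (3.3) at the real point $(x,p)$ gives

$$
\begin{aligned}
\dot x''&=F''(t,x)+O_\delta(\varepsilon),\\
\dot p&=-DF(t,x)^{\mathsf T}\Lambda(p)+O_\delta(\varepsilon),\\
\dot y&=DF(t,x)y-\varepsilon\Gamma(t,x)\Lambda(p)+\varepsilon\,O_\delta(\varepsilon).
\end{aligned}
$$

Let $\varepsilon$ be so small, in terms of $\delta$, that each $O_\delta(\varepsilon)$ is at most $\delta^2$. Suppose that $|p(0)|\le3$. In the rest of this step, $C$ and $O(\cdot)$ are independent of $\delta$.

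Gronwall's lemma gives $|p|\le C$, and hence $\Lambda(p)=p+O(\delta^2)$. Applied backwards from $T$, it gives $|y|\le C\varepsilon$. Therefore

$$
\frac d{dt}(p\cdot y)=-\varepsilon\,p\cdot\Gamma(t,x)p+O(\varepsilon\delta^2). \tag{4.4}
$$

Let $\bar x$ be the admissible curve with $\bar x'=x'$ and $\bar x(0)=x(0)$. Let $\bar p$ be its adjoint vector with $\bar p(0)=p(0)$. Since $F$ and $DF$ are Lipschitz in $x$, we have $|x-\bar x|+|p-\bar p|\le C\delta^2$. Integrate (4.4), use $|p(T)\cdot y(T)|\le C\varepsilon\delta^2$, and apply (4.1) to $(\bar x,\bar p)$. This gives

$$
p(0)\cdot y(0)\ge\varepsilon\Big(\frac\kappa2|p(0)|^2-C\delta^2\Big).
$$

Put $\gamma=\kappa/16$ and fix $\delta$ with $C\delta^2\le\gamma$. For all small $\varepsilon$, every path under consideration then starts in

$$
\mathcal R=\Big\{|y|,|\theta|\le C_1\varepsilon,\ \text{ and }\ p\cdot y\ge\gamma\varepsilon\ \text{ if }\ \tfrac12\le|p|\le3\Big\},
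$$

where $x$ is unrestricted. Lemma 3.2, in dimension $2n$, gives for regular data

$$
\|U(T)\|_{L^2(\mathbb R^{2n})}\le C\varepsilon^{-n}e^{C_2\varepsilon^2/\nu}\|U(0)\|_{L^2(\mathcal R)} . \tag{4.5}
$$

**Step 3: the initial datum.** Put $r_0=\min(\frac12,\frac\gamma{2C_1})$, and fix $K\ge1$ with $Kr_0^2/2\ge2C_1+\gamma/2$. For $1\le|\omega|\le2$ we have, on $\mathcal R$,

$$
\frac{\omega\cdot y}\varepsilon+\frac K2|p-\omega|^2\ge\frac\gamma2. \tag{4.6}
$$

Indeed, if $|p-\omega|\le r_0$, then $\frac12\le|p|\le3$ and $\omega\cdot y\ge\gamma\varepsilon-C_1r_0\varepsilon$. Otherwise use $\omega\cdot y\ge-2C_1\varepsilon$ and the choice of $K$.

Require also $KC_1^2\varepsilon^2\le\gamma/4$. Put $\ell=\varepsilon\lambda$ and $\mu=K\ell$, and suppose $\ell\ge1$. With the unitary Fourier transform, define

$$
U(0,z,\zeta)=\varpi(\zeta)\Big(\frac\mu\pi\Big)^{n/2}(2\pi)^{-n/2}\int\exp\Big(iz\cdot\xi-\mu\sum_j(\zeta_j-\xi_j/\lambda)^2\Big)\hat f(\xi)\,d\xi .
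$$

This function is regular and satisfies the hypothesis of (4.3). Take $z=x+iy$, $\zeta=p+i\theta$ and $\omega=\xi/\lambda$. On $\mathcal R$, by (4.6) and $\mu\ge1$, the exponential has modulus

$$
\exp\big(-\lambda\,\omega\cdot y-\mu|p-\omega|^2+\mu|\theta|^2\big)\le e^{-\gamma\ell/4}e^{-|p-\omega|^2/2}.
$$

Apply Plancherel in $x$. Then integrate in $p$, using $|\varpi(p+i\theta)|\le\varpi(p)$, and in $(y,\theta)$ over a set of volume $C\varepsilon^{2n}$. We obtain

$$
\|U(0)\|_{L^2(\mathcal R)}\le C\varepsilon^n\ell^{n/2}e^{-\gamma\ell/4}\|f\|. \tag{4.7}
$$

**Step 4: the choice of $\varepsilon$.** By (4.3), (4.5) and (4.7), there is $\varepsilon_1>0$ such that

$$
\|S(T,0)f\|\le C\ell^{n/2}\exp\big(C_2\varepsilon^2/\nu-\gamma\ell/4\big)\|f\|
$$

whenever $\varepsilon\le\varepsilon_1$ and $\ell\ge1$. We may assume $C_2\varepsilon_1\le\gamma/8$.

Choose $\varepsilon=\varepsilon_1\min(\nu\lambda,1)$. Then $\ell=\varepsilon_1\Phi_\nu(\lambda)$ and $\varepsilon^2/\nu\le\varepsilon_1\ell$. This proves the proposition when $\ell\ge1$. When $\ell<1$, it follows from $\|S(T,0)\|\le C$. ∎

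*Proof of Theorem 1.* Write $S=S(T,0)$. Its transpose is the solution operator of an equation of the form (1.1), with drift $-F(T-t,x)$ and diffusion matrix $a(T-t,x)$. This equation satisfies (A) on $\Omega_{\sigma/2}$, uniformly in $\nu$. Its admissible curves and adjoint vectors are the time reversals of the original ones. Hence (G1) or (G2) holds for it with constant $\kappa e^{-2MT}$, and Proposition 4.1 applies to the transpose too.

Let $\lambda_j=2^j\nu^{-1/2}$ and $\Phi^j=\Phi_\nu(\lambda_j)$, so that $\Phi^0=1$ and $\Phi^j\ge2^j$. Let $\Pi_0$ be the Fourier projection onto $|\xi|<2\lambda_0$. For $j\ge1$, let $\Pi_j$ be the projection onto $\lambda_j\le|\xi|<2\lambda_j$. We have shown that $\|S\Pi_j\|+\|\Pi_jS\|\le Ce^{-c_0\Phi^j}$, and therefore

$$
\|\Pi_jS\Pi_l\|\le Ce^{-c_0(\Phi^j+\Phi^l)/2}.
$$

On the frequency support of $\Pi_j$ we have $\Phi_\nu\le4\Phi^j$. With $\rho=c_0/16$, the $(j,l)$ block of the operator in (1.3) thus has norm at most $Ce^{-c_0(2^j+2^l)/4}$. Summing proves (1.3).

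The holomorphy statements follow because $e^{-\rho\Phi_\nu(D)}$ maps $H^s$ into $L^2$, and $z\mapsto e^{iz\cdot\xi-\rho\Phi_\nu(\xi)}$ is a holomorphic map from $\Omega_\rho$ to $L^2(d\xi)$. ∎

## 5. Proof of Theorem 2

We use the following compactness fact. Suppose that $A_i$ is a bounded sequence of matrix functions in $L^\infty$ of a compact time interval, and that $\dot p_i=-A_i^{\mathsf T}p_i$ with $|p_i(0)|=1$. By Banach–Alaoglu and Arzelà–Ascoli, along a subsequence,

$$
A_i\overset{*}{\rightharpoonup}A,\qquad p_i\to p\ \text{ uniformly},\qquad\dot p=-A^{\mathsf T}p,\qquad|p(0)|=1. \tag{5.1}
$$

If a block of $A_i$ takes values in a fixed closed convex set, so does the corresponding block of $A$, almost everywhere.

**Scaling.** First let $g=0$. Fix $t\in(0,T]$ and put $\nu=t/T$. For $0\le\tau\le1$, the function $u(t\tau,d_tx)$ solves (1.1) with this $\nu$, with coefficients $Ta$, $\sqrt{tT}\,b$, $tc$ evaluated at $(t\tau,d_tx)$, and with drift

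$$
F_t(\tau,x)=t\,d_t^{-1}F(t\tau,d_tx).
$$

The $(q,j)$ block of $DF_t$ is $t^{1+j-q}D_{x^j}F^q$. It vanishes for $j<q-1$, equals $B_q$ for $j=q-1$, and is uniformly bounded for $j\ge q$. So (A) holds, with constants independent of $t$, on the strip of width $\sigma/\max(1,T^r)$.

When the second alternative in the definition of a chain holds for $B_q$, we also have
$$(\partial_\tau+F_t\cdot\nabla)\big[B_q(t\tau,d_tx)\big]=t\,\big[(\partial_t+F\cdot\nabla)B_q\big](t\tau,d_tx),$$
which is uniformly bounded.

**Uniform controllability.** We claim that $F_t$ satisfies (G1) on $[0,1]$ if $\mathcal K_1$ is convex, and (G2) otherwise, with $\kappa$ independent of $t$.

If not, there are $t_i$, admissible curves $x_i$ for $F_{t_i}$, and adjoint vectors $p_i$ with $|p_i(0)|=1$, for which the relevant integrals tend to zero. Apply (5.1) to $A_i=DF_{t_i}(\tau,x_i(\tau))$. The limit satisfies $p^0=0$, and $A_{qj}=0$ for $j<q-1$.

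Suppose inductively that $p^0=\dots=p^{q-1}=0$. The equation for $p^{q-1}$ then gives $A_{q,q-1}^{\mathsf T}p^q=0$ a.e. There are three cases.

* If $\mathcal K_q$ is convex, then $A_{q,q-1}\in\mathcal K_q$ a.e. Its transpose is injective, so $p^q=0$.
* If $\mathcal K_q$ is not convex and $q\ge2$, then $B_q$ is independent of $x^0$. Its derivative along an admissible curve is therefore the bounded expression displayed above. The blocks $(A_i)_{q,q-1}$ are uniformly Lipschitz, so they converge uniformly. Again $A_{q,q-1}\in\mathcal K_q$ and $p^q=0$.
* If $\mathcal K_1$ is not convex and $q=1$, then $\int_0^1|B_1^{\mathsf T}p_i^1|^2\,d\tau\to0$. Since $\mathcal K_1$ is a compact set of surjective matrices, $p^1=0$.

Thus $p=0$, which contradicts $|p(0)|=1$ and proves the claim.

**Conclusion.** Apply Theorem 1 to the scaled equation and undo the scaling. Since $\Phi_{t/T}\ge\min(1,T^{-1})\Phi_t$, there is $\rho>0$ such that

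$$
\|e^{2\rho\Phi_t(d_tD)}S(t,0)\|\le C,\qquad0<t\le T.
$$

By Lemma 2.1, $S(t,0)$ is also uniformly bounded on $H^{2s}$. The Stein–Weiss theorem [SW] states that an operator bounded from $L^2(w_i)$ to $L^2(\tilde w_i)$ for $i=0,1$ is bounded from $L^2(\sqrt{w_0w_1})$ to $L^2(\sqrt{\tilde w_0\tilde w_1})$, with norm at most the geometric mean of the two norms. Applied on the Fourier side, it gives (1.4) for $g=0$.

For the source term, (3.1) gives

$$
\Big\|e^{\sigma_0|D|/2}\int_0^tS(t,\tau)g(\tau)\,d\tau\Big\|\le C\int_0^T\|e^{\sigma|D|}g(\tau)\|\,d\tau .
$$

Since $\Phi_t(d_t\xi)\le\max(1,T^r)|\xi|$, estimate (1.4) follows once $\rho\max(1,T^r)\le\sigma_0/4$.

The holomorphic extension follows from $|y\cdot\xi|\le|d_t^{-1}y|\,|d_t\xi|$. Finally, $|\xi^\alpha|\le t^{-[\alpha]}|d_t\xi|^k$ and

$$
\sup_{R\ge0}R^ke^{-\rho\min(tR^2,R)}\le C^k\big((k/t)^{k/2}+k^k\big).
$$

Together with $k^k\le e^kk!$, this gives (1.5). ∎

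## 6. Proof of Theorem 3

### (a) Necessity of (G1)

Adding $Eh(t)$ changes neither $DF$ nor the admissible curves, and the constants in Theorem 1 do not depend on $F(\cdot,0)$. So (G1) implies (1.3) uniformly in $\nu$ and $h$. This implies the gradient bound, because $|\xi|e^{-\rho\Phi_\nu(\xi)}\le C\nu^{-1/2}$.

Now assume the gradient bound, with constant $C_0$. Fix $h$ and $p_0\in\mathbb R^n$. Let $\Psi_t$ be the flow of $F+Eh$, and put $\varphi(t,x)=p_0\cdot\Psi_t^{-1}(x)$. Then $p_x(t)=\nabla\varphi(t,\Psi_tx)$ is the adjoint vector along $\Psi_tx$ with initial value $p_0$. Let $A$ solve

$$
\partial_tA+(F+Eh)\cdot\nabla A=-|\nabla'\varphi|^2A,\qquad A(0)\in C_c^\infty .
$$

The function $e^{i\varphi/\sqrt\nu}A$ solves the equation up to an error $O(\sqrt\nu)$ in $L^\infty_tL^2_x$. So the exact solution with the same datum equals $e^{i\varphi(T)/\sqrt\nu}A_\nu$ at time $T$, where $A_\nu\to A(T)$ in $L^2$ as $\nu\to0$. The gradient bound reads

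$$
\|\sqrt\nu\,\nabla A_\nu+iA_\nu\nabla\varphi(T)\|\le C_0\|A(0)\|.
$$

Passing to the limit in distributions gives $\|A(T)\nabla\varphi(T)\|\le C_0\|A(0)\|$. Since $A(0)$ is arbitrary, for every $x$,

$$
|p_x(T)|\,\big(\det D\Psi_T(x)\big)^{1/2}\exp\Big(-\int_0^T|p_x'|^2\,dt\Big)\le C_0 .
$$

Hence $|p_0|\exp(-\int_0^T|p_x'|^2)\le C_3$, with $C_3$ independent of $h$, $x$ and $p_0$. Taking $|p_0|=eC_3$ gives $\int_0^T|p_x'|^2\ge1$. By homogeneity, the inequality in (G1) holds along these curves with $\kappa=(eC_3)^{-2}$.

Every admissible curve with smooth $x'$ is of this kind: take $h=\dot x'-F'(t,x(t))$. A bounded Borel $x'$ is a bounded a.e. limit of smooth functions, and the corresponding $x''$ and $p$ converge uniformly. This proves (G1). ∎

### (b) A waiting time for analyticity

Put $f(x_1)=\sqrt{1+x_1^2}$. Assumption (A) holds with $\sigma=\frac12$. The successive brackets are

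$$
\partial_1,\qquad\partial_2+(\partial_1f)\,\partial_3,\qquad\partial_3,\qquad0,
$$

so (H) holds at every point. The adjoint equations are

$$
\dot p_1=-p_2-(\partial_1f)\,p_3,\qquad\dot p_2=-p_3,\qquad\dot p_3=0 .
$$

Suppose that (G1) fails on $[0,T]$. Since $|\partial_1f|\le1$, (5.1) gives a measurable function $\beta$ with $|\beta|\le1$ and a nonzero limit $p$ such that $p_1=0$ and

$$
p_2(0)-tp_3+\beta(t)p_3=0\quad\text{for a.e. }t\in[0,T].
$$

Here $p_3\neq0$, since otherwise $p=0$. So $\beta(t)-t$ is constant, which forces $T\le2$. Theorem 1 therefore gives analyticity at every time $T>2$.

For $0\le t\le2$, put $L(t,x)=x_3-(t-1)x_2$. Then

$$
(\partial_t+F\cdot\nabla)L=\sqrt{1+x_1^2}-(t-1)x_1>0 .
$$

So $\mathcal O=\{L<-R\}$ satisfies the assumptions of Lemma 2.2 on $[0,2]$. If $u_0\in C_c^\infty$ and $R$ is large, then $u_0=0$ on $\mathcal O_0$. Hence $u(t)$ vanishes on the half-space $\mathcal O_t$. But $\operatorname{div}F=0$, so $\int u(t)=\int u_0\ne0$. Thus $u(t)$ is not analytic on $\mathbb R^3$. ∎

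It is well known that hypoelliptic densities need not have full support; see [CMP]. The point of this example is that the obstruction ends exactly when (G1) begins to hold.

### (c) Optimality of the derivative bound

We have $(1+x_0^2)^{-1}=\frac12\int e^{-|\eta|+i\eta x_0}d\eta$. So the Fourier transform of (1.7) is

$$
\partial_t\hat u-\sum_{q=1}^r\xi_q\partial_{\xi_{q-1}}\hat u+\xi_0^2\hat u=\frac12\int e^{-|\eta|}\hat u(t,\xi-\eta e_0)\,d\eta .
$$

Put $P(\tau)=\sum_{j=0}^r\xi_j\tau^j/j!$. The potential is bounded, so the iterated Duhamel series converges in $L^2$. Integration along characteristics gives

$$
\hat u(t,\xi)=\sum_{N\ge0}2^{-N}\int_{0<\tau_1<\dots<\tau_N<t}\int_{\mathbb R^N}e^{-\sum_i|\eta_i|-\int_0^t\Xi^2}\;\hat u_0\big(\Xi(t),\dot P(t),\dots,P^{(r)}(t)\big)\,d\eta\,d\tau, \tag{6.1}
$$

where $\Xi(\tau)=P(\tau)-\sum_{\tau_i<\tau}\eta_i$. If $\hat u_0\ge0$, every term is nonnegative. Let $0<t\le1$.

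**The first term.** Keep only $N=0$. The map $\xi\mapsto(P(t),\dots,P^{(r)}(t))$ preserves volume. Concentrating $\hat u_0\ge0$ near a point therefore gives

$$
\|\partial^\alpha S(t,0)\|\ge\sup_\xi|\xi^\alpha|\,e^{-\int_0^tP^2}.
$$

For $\xi_j=t^{-j}\sqrt{k/t}$ we have $0\le P\le e\sqrt{k/t}$ on $[0,t]$. Hence

$$
\|\partial^\alpha S(t,0)\|\ge e^{-e^2k}\,t^{-[\alpha]}(k/t)^{k/2}. \tag{6.2}
$$

This proves the lower bound when $k<1/t$, because then $k!\le(k/t)^{k/2}$.

**The second term.** Let $k\ge1/t$ and $\hat u_0(\xi)=(1+|\xi|)^{-r-2}$. Let $\xi$ lie in the box $\prod_j[kt^{-j},2kt^{-j}]$. On $[0,t]$ we then have $0\le P\le Ck$ and $0\le\dot P\le Ck/t$.

In (6.1), keep only $N=\lceil\sqrt k\,\rceil$, and note that $N\le k$. Put $s_i=(i-1)t/N$ and restrict the integral to

$$
\tau_i\in(s_i,s_i+t/k),\qquad\eta_1\in P(0)+[0,1],\qquad\eta_i\in P(s_i)-P(s_{i-1})+[0,1]\quad(i\ge2).
$$

This set has volume $(t/k)^N\ge k^{-2N}\ge e^{-Ck}$. On it:

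* $\sum_i|\eta_i|\le P(t)+N\le Ck$;
* $|\Xi|\le Ck$ before time $\tau_1\le1/k$, and $|\Xi|\le Ck/N+N\le C\sqrt k$ afterwards, so $\int_0^t\Xi^2\le Ck$;
* the argument of $\hat u_0$ has size at most $Ckt^{-r}\le Ck^{r+1}$.

Therefore $\hat u(t,\xi)\ge e^{-Ck}$ on the box. The box has volume at least $1$, so

$$
\|\partial^\alpha u(t)\|\ge e^{-Ck}\,t^{-[\alpha]}k^k .
$$

Together with (6.2), this proves the lower bound for all $\alpha$ and $t$.

Finally, let $k\ge1/t$ be even. The function $\xi_q^k\hat u(t,\xi)$ is nonnegative, and it is integrable by Theorem 2. Fourier inversion gives
$$|\partial_{x_q}^ku(t,0)|\ge e^{-Ck}\,t^{-qk}\,k!.$$
So the Taylor series in $x_q$ has radius at most $e^Ct^q$. ∎
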